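\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Position-dependent transmission in Grushin cylinder]{Position-dependent transmission in Grushin cylinder: self-adjointness and deficiency indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplace-Beltrami operator on the Grushin cylinder, for all exponents $\alpha\in(-1,1)$, subject to an arbitrary smooth field $y\mapsto U(y)\in\mathrm{U}(2)$ of local transmission conditions on the singular circle. We prove that both deficiency indices equal the total variation of an explicit integer-valued function of the eigenvalues of $U(y)$. No non-degeneracy is assumed. The operator is self-adjoint if and only if it is bounded below, and if and only if the Robin coefficients of $U$ are bounded below. Constant fields give back the local extensions of Gallone, Michelangeli, and Pozzoli.
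\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, setting, main results}

\subsection{Grushin cylinder and local transmission conditions}~

Whether a quantum particle can cross the singular locus of a degenerate metric, and by which rule, is a question of self-adjointness. The model case is $M=M^-\cup M^+$, $M^\pm=\mathbb{R}^\pm_x\times\T_y$, with the metric $\ud x^2+|x|^{-2\alpha}\ud y^2$ and the volume $\ud\mu_\alpha=|x|^{-\alpha}\ud x\,\ud y$. The minimal Hamiltonian in $L^2(M,\ud\mu_\alpha)$ is
\[
 H_\alpha=-\partial_x^2-|x|^{2\alpha}\partial_y^2+\frac{\alpha}{x}\,\partial_x\,,\qquad \cD(H_\alpha)=C^\infty_c(M)\,.
\]
Its deficiency indices are infinite exactly when $\alpha\in(-1,1)$ \cite{BL,BP,GMP0}. We work in this whole range and set
\[
 s:=\frac12\,\frac{1-\alpha}{1+\alpha}\in(0,+\infty)\,.
\]

A function $f\in\cD(H_\alpha^*)$ has $\mathbb{C}^2$-valued traces $f_j=(f_j^-,f_j^+)$, $j=0,1$, given by
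\begin{equation}\label{eq:traces}
 f_0^\pm=\lim_{x\to0^\pm}f\,,\qquad f_1^\pm=\pm\lim_{x\to0^\pm}|x|^{-\alpha}\partial_xf\,.
\end{equation}
The limits are taken for each Fourier coefficient in $y$, and they define distributions on $\T$ (Proposition \ref{prop:trace}). Our $f_1$ is $1+\alpha$ times that of \cite{GMP}. Every self-adjoint linear relation between $f_0(y)$ and $f_1(y)$ can be written as
\begin{equation}\label{eq:bc}
 f_0(y)+\ii f_1(y)=U(y)\big(f_0(y)-\ii f_1(y)\big)
\end{equation}
for a unique unitary matrix $U(y)$; see \cite{AIM} for this parametrisation. Along an eigenvector of $U(y)$ with eigenvalue $-1$, \eqref{eq:bc} is a Dirichlet condition. Along one with eigenvalue $e^{\ii\theta}\neq-1$ it reads $f_1=\tan(\theta/2)f_0$, and we call $\tan(\theta/2)$ a \emph{Robin coefficient} of $U(y)$.

The five families of extensions found by Gallone, Michelangeli, and Pozzoli (Friedrichs, $\mathrm{I_R}$, $\mathrm{I_L}$, $\mathrm{II}_a$, $\mathrm{III}$) correspond to the constant matrices $U$. Their main theorem can be phrased as follows.

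\begin{theorem}[{\cite[Theorem 1.3]{GMP}}]\label{thm:GMP}
Let $\alpha\in[0,1)$ and let $U$ be constant. Then \eqref{eq:bc} defines a self-adjoint restriction of $H_\alpha^*$. On its domain the limits \eqref{eq:traces} exist almost everywhere, $f_0\in H^{s+1}(\T)$, and $f_1\in H^s(\T)$.
\end{theorem}

(For the family $\mathrm{II}_a$ the exponent $s+1$ is found in \cite[Proposition 7.2]{GMP}.) The spectra of these operators were analysed in \cite{GM}. Beschastnyi and Quan \cite{BQ} carried the construction over to closed $\alpha$-Grushin manifolds of any dimension, with a curvature potential. Their matrix $U$ is again constant, and when the indicial roots are real, as they are here, they take $\alpha\geqslant0$.

Locality, however, does not require $U$ to be constant. The interface may be transparent on one arc and impenetrable on another, so that the condition passes from one of the five families to a different one. The Fourier modes are then coupled and the boundary problem ceases to be elliptic.

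The results we know of for variable conditions concern non-singular metrics. Ibort, Lled\'o, and P\'erez-Pardo \cite{ILP} construct semi-bounded extensions when the boundary unitary has a spectral gap at $-1$, which for continuous $U$ rules out a change in the multiplicity of that eigenvalue. Regularity for scalar degenerate conditions $a\,\partial_nf+bf=0$ was studied by Kannai \cite{K}, among others. Berry and Dennis \cite{BD} and Marletta and Rozenblum \cite{MR} discovered that a simple pole of a scalar Robin coefficient destroys self-adjointness, and Nazarov and Popoff \cite{NP} proved that such a pole yields deficiency indices $(1,1)$ in planar domains.

In this work we compute the deficiency indices for \emph{every} smooth field $U$. To our knowledge the formula is new also for the flat cylinder $\alpha=0$.

\subsection{Scheme of the analysis. Main results}~

For $U\in C^\infty(\T,\mathrm{U}(2))$ let $H_{\alpha,U}$ be the restriction of $H_\alpha^*$ to
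\[
 \cD(H_{\alpha,U}):=\big\{f\in\cD(H_\alpha^*)\,\big|\,f_0,f_1\in L^2(\T)\textrm{ and \eqref{eq:bc} holds a.e.}\big\}\,.
\]
Let $\theta_j(y)\in(-\pi,\pi]$ be the arguments of the eigenvalues of $U(y)$, and let $\vartheta:\mathbb{R}\to\mathbb{R}$ be a continuous argument of $\det U$. Set
\begin{equation}\label{eq:N}
 \nu(y):=\frac{1}{2\pi}\Big(\vartheta(y)-\sum_j\theta_j(y)\Big)\in\mathbb{Z}\,,\qquad N(U):=\sup\sum_l|\nu(y_{l+1})-\nu(y_l)|\,,
\end{equation}
the supremum being over all finite partitions of $[0,2\pi]$. Informally, $N(U)\in\mathbb{N}_0\cup\{\infty\}$ counts how many times a Robin coefficient tends to $-\infty$, the two sides of a point being counted separately.

\begin{theorem}\label{thm:main}
Let $\alpha\in(-1,1)$ and $U\in C^\infty(\T,\mathrm{U}(2))$.
\begin{itemize}
\item[(i)] $H_{\alpha,U}$ is a symmetric extension of $H_\alpha$, on whose domain the limits \eqref{eq:traces} hold also for almost every $y$. Its deficiency indices are
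\[
 n_+(H_{\alpha,U})=n_-(H_{\alpha,U})=N(U)\,.
\]
\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(a)] $H_{\alpha,U}$ is self-adjoint;
\item[(b)] $H_{\alpha,U}$ is essentially self-adjoint;
\item[(c)] $H_{\alpha,U}$ is bounded below;
\item[(d)] $N(U)=0$;
\item[(e)] the Robin coefficients of $U(y)$ are bounded below, uniformly in $y$.
\end{itemize}
\item[(iii)] When these hold, $f\mapsto(f_0,f_1)$ maps $\cD(H_{\alpha,U})$ onto the set of all pairs in $H^{s+1}(\T)\times H^{s}(\T)$ satisfying \eqref{eq:bc}.
\end{itemize}
\end{theorem}

Theorem \ref{thm:GMP} is the case of constant $U$ and $\alpha\geqslant0$. In Theorem \ref{thm:main} the eigenvalues may reach $-1$ to any order, finite or infinite, on any closed set, and $U$ need not be smoothly diagonalisable. Three consequences illustrate its scope.

\begin{corollary}\label{cor:main}
Let $\alpha\in(-1,1)$.
\begin{itemize}
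\item[(i)] Each family of \cite{GMP} remains self-adjoint when its parameters are replaced by smooth functions of $y$.
\item[(ii)] If $\det U$ has winding number $m\neq0$, then $n_\pm(H_{\alpha,U})\geqslant|m|$, and no self-adjoint extension of $H_{\alpha,U}$ is bounded below.
\item[(iii)] For $a\in C^\infty(\T,\mathbb{R})$, the condition $f_0^+=f_0^-=a(y)(f_1^++f_1^-)$ is self-adjoint if $a\geqslant0$ everywhere or $a<0$ everywhere. Otherwise both deficiency indices are twice the number of components of $\{a<0\}$.
\end{itemize}
\end{corollary}

By (iii), any closed subset of the singular circle can be made impenetrable while its complement transmits. We do not treat non-smooth $U$, for which no formula of this kind should be expected: for the coefficient $a_0|y|$ the indices reported in \cite{NP} depend on $a_0$. Nor do we treat the higher dimensions and the curvature term of \cite{BQ}.

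The proof has three levels. Section \ref{sec:prep} transfers the problem to the circle and separates positive from negative frequencies. Each half solves a singular first order system which conserves $|f_0|^2$ up to a source term. Section \ref{sec:local}, the core of the work, counts the independent ways in which this quantity can jump at a point. Since asymptotic expansions are not available for general $U$, the count is made by rescaling to the local wavelength. Section \ref{sec:global} adds up the local contributions. Semi-boundedness is discussed in Section \ref{sec:lower}, and Section \ref{sec:end} concludes.

\medskip
\textbf{Notation.} Scalar products are anti-linear in the first entry, and $u^*v$ is the one of $\mathbb{C}^d$. We write $D=-\ii\partial_y$ and $\langle k\rangle=\sqrt{1+k^2}$. The coefficients of $u$ in the basis $e^{\ii ky}/\sqrt{2\pi}$ are $\widehat u_k$. The projection onto the modes $k\geqslant1$ is $P_+$, and $P_-=1-P_+$. We fix $\eta\in C_c^\infty(\mathbb{R})$ with $\eta\geqslant0$ and $\eta=1$ near $0$. The \emph{positive (negative) index} of a Hermitian form is the supremum of the dimensions of the subspaces on which it is positive (negative) definite.

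\section{Preparatory materials}\label{sec:prep}

\subsection{Conformal coordinate and traces}~

Put $t=|x|^{1+\alpha}/(1+\alpha)$ and view $f=(f^-,f^+)$ as a $\mathbb{C}^2$-valued function of $(t,y)\in\mathbb{R}^+\times\T$. Then
\[
 \ud\mu_\alpha=\varrho\,\ud t\,\ud y\,,\qquad \varrho(t)=((1+\alpha)t)^{2s-1}\,,\qquad H_\alpha^*=-\varrho^{-1}(\partial_t^2+\partial_y^2)\,,
\]
the operator being taken on its maximal domain. The traces $f_0,f_1$ are those of $f,\partial_tf$ at $t=0$. The trace space in the next statement is known from the work of Posilicano \cite{P}; see also \cite[Section 6]{GMP}. We include a short proof.

\begin{proposition}\label{prop:trace}
The map $f\mapsto(u,h):=(f_0,|D|f_0+f_1)$ sends $\cD(H_\alpha^*)$ onto $H^{-s}(\T)\times H^s(\T)$, and
\begin{equation}\label{eq:green}
 \langle H_\alpha^*f,\tilde f\rangle-\langle f,H_\alpha^*\tilde f\rangle=\langle h,\tilde u\rangle-\langle u,\tilde h\rangle\,.
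\end{equation}
If $f_1\in L^2$, then $f_0\in H^1$, the limits \eqref{eq:traces} hold almost everywhere, and
\begin{equation}\label{eq:energy}
 \re\langle f,H_\alpha^*f\rangle=\iint|\nabla_{t,y}f|^2\,\ud t\,\ud y+\re\langle f_0,f_1\rangle\,.
\end{equation}
\end{proposition}

\begin{proof}
On the $k$-th mode $H_\alpha^*$ acts as the maximal operator $L_k=\varrho^{-1}(-\partial_t^2+k^2)$ in $L^2(\varrho\,\ud t)$. For $\phi\in\cD(L_k)$ the function $\varrho L_k\phi$ is integrable near $0$, so $\phi\in C^1([0,\infty))$. As $e^{|k|t}\notin L^2(\varrho\,\ud t)$, infinity is in the limit point case. Hence
\begin{equation}\label{eq:lagrange}
 \langle L_k\phi,\tilde\phi\rangle-\langle\phi,L_k\tilde\phi\rangle=\phi'(0)^*\tilde\phi(0)-\phi(0)^*\tilde\phi'(0)\,.
\end{equation}
Let $\Phi_k=e^{-|k|t}$ and $\Psi_k=k^{-1}\sinh(kt)\,\eta(|k|t)$ for $k\neq0$, and let $\Phi_0=\eta$, $\Psi_0=t\eta$. Then $L_k\Phi_k=0$ for $k\neq0$, and by scaling
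\[
 \|\Phi_k\|\lesssim\langle k\rangle^{-s}\,,\qquad\|\Psi_k\|\lesssim\langle k\rangle^{-s-1}\,,\qquad\|L_k\Psi_k\|\lesssim\langle k\rangle^{s}\,.
\]
Taking $\tilde\phi=\Psi_k$ and $\tilde\phi=\Phi_k$ in \eqref{eq:lagrange}, component by component, gives
\[
 \langle k\rangle^{-s}|\phi(0)|+\langle k\rangle^{s}\big|\phi'(0)+|k|\phi(0)\big|\lesssim\|\phi\|+\|L_k\phi\|\,.
\]
Summing over $k$ yields $(u,h)\in H^{-s}\times H^s$ and \eqref{eq:green}. Any such pair is attained by the function with modes
\begin{equation}\label{eq:lift}
 \widehat u_k\Phi_k+\widehat h_k\Psi_k\,.
\end{equation}

Now let $f_1\in L^2$, so that $|D|f_0=h-f_1\in L^2$. Integration by parts on $(0,R)$ shows that $\re\phi^*\phi'(R)=\frac12(|\phi|^2)'(R)$ has a limit in $(-\infty,+\infty]$ as $R\to\infty$. This limit is zero, because $\phi\in L^2(\varrho\,\ud t)$ and $\int^\infty\varrho=\infty$. Summing over the modes gives \eqref{eq:energy}.

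By H\"older's inequality $\varrho H_\alpha^*f\in L^q((0,1)\times\T)$ for some $q>1$. By $L^q$ elliptic theory \cite[Theorem 9.15]{GT} there is $f^\circ\in W^{2,q}$, vanishing at $t=0,1$, with $-(\partial_t^2+\partial_y^2)f^\circ=\varrho H_\alpha^*f$. For almost every $y$ we have $f^\circ(\cdot,y)\in C^1([0,1])$. The function $f-f^\circ-e^{-t|D|}f_0$ is harmonic and its modes vanish at $t=0$, so it is smooth up to $t=0$. Fatou's theorem applies to the Poisson integrals of $f_0$ and $|D|f_0$. Thus $f$ and $\partial_tf$ converge almost everywhere and in $L^1(\T)$ as $t\downarrow0$.
\end{proof}

\begin{remark}
Almost everywhere limits alone cannot define the domain, either here or in Theorem \ref{thm:GMP}. Take a non-zero signed measure $\sigma\in H^{-s}$ of total mass zero on a Cantor set of Lebesgue measure zero; any Hausdorff dimension above $1-2s$ allows this. Then $f^\pm=e^{-t|D|}\sigma$ defines an element of $\ker H_\alpha^*$. Off the Cantor set $f\to0$ and $\partial_tf$ has a finite limit, yet $f_0^\pm=\sigma\neq0$.
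\end{remark}

\subsection{Admissible pairs and the adjoint}~

Set $C=\frac12(U+1)$ and $S=\frac1{2\ii}(U-1)$. These matrices are normal, and $C^*S=S^*C$. A pair of distributions $(u,v)$ is \emph{admissible} if $u+\ii v=U(u-\ii v)$. Each of the following is an equivalent condition:
\[
 Cv=Su\,;\qquad C^*v=S^*u\,;\qquad (u,v)=(Cg,Sg)\ \textrm{ with }g=u-\ii v\,.
\]
For a pair on $\T$ we always write $h=|D|u+v$. Let $\cM$ be the Hilbert space of admissible pairs with $u,h\in L^2(\T)$, with squared norm $\|u\|^2+\|h\|^2$.

\begin{lemma}\label{lem:adjoint}
$H_{\alpha,U}$ is symmetric. If $f\in\cD(H_{\alpha,U}^*)$, then $(f_0,f_1)$ is admissible. Conversely, if $f\in\cD(H_\alpha^*)$ and $(f_0,f_1)\in\cM$, then $f\in\cD(H_{\alpha,U}^*)$.
\end{lemma}

\begin{proof}
Since $H_\alpha\subset H_{\alpha,U}$, we have $H_{\alpha,U}^*\subset H_\alpha^*$. For any pair $(u,v)$ and any smooth admissible pair $(\tilde u,\tilde v)=(C\tilde g,S\tilde g)$,
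\begin{equation}\label{eq:test}
 \langle h,\tilde u\rangle-\langle u,\tilde h\rangle=\langle C^*v-S^*u,\tilde g\rangle\,.
\end{equation}
With Proposition \ref{prop:trace} this gives the second claim.

If $\tilde f\in\cD(H_{\alpha,U})$, then $\tilde g\in L^2$ and $C\tilde g\in H^1$. By Friedrichs' lemma \cite{F} the mollifications $\tilde g_\varepsilon$ satisfy $C\tilde g_\varepsilon\to C\tilde g$ in $H^1$. So $(\tilde f_0,\tilde f_1)$ is a limit in $\cM$ of smooth pairs. By \eqref{eq:test}, the right-hand side of \eqref{eq:green} then vanishes whenever $(f_0,f_1)\in\cM$. This proves the third claim, which contains the first.
\end{proof}

\subsection{Splitting of the frequencies}~

We use the classical fact that $[P_\pm,\chi]$ is smoothing for smooth $\chi$. Indeed, its non-zero matrix entries are Fourier coefficients of $\chi$ of index $k-l$ with $|k-l|=|k|+|l|$. For an admissible pair $(Cg,Sg)$ on $\T$ set
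\begin{equation}\label{eq:split}
 u_\pm=CP_\pm g\,,\qquad v_\pm=SP_\pm g\,,\qquad F_\pm=\pm Du_\pm+v_\pm\,.
\end{equation}
The two pairs $(u_\pm,v_\pm)$ are admissible and add up to $(u,v)$. Moreover,
\begin{equation}\label{eq:smoothing}
 g\mapsto u_\pm-P_\pm u\quad\textrm{and}\quad g\mapsto F_\pm-P_\pm h\quad\textrm{are smoothing operators.}
\end{equation}

A distribution $u$ on an open set $I\subset\T$ has \emph{positive frequency} if $P_-(\chi u)$ is smooth for all $\chi\in C_c^\infty(I)$. This property is stable under multiplication by smooth matrices. A \emph{wave} on $I$ is an admissible pair $(u,v)$ of positive frequency such that
\[
 F:=Du+v\in L^2_{\mathrm{loc}}(I)\,.
\]
It is \emph{regular} at a point if $v\in L^2$, and hence $u\in H^1$, near that point. If $h\in L^2$, then $(u_+,v_+)$ is a wave, and the reflection $y\mapsto-y$ turns $(u_-,v_-)$ into a wave for the field $U(-y)$.

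Admissibility gives $u^*\tilde v=v^*\tilde u$. Therefore two waves obey the \emph{flux identity}
\begin{equation}\label{eq:flux}
 (u^*\tilde u)'=\ii\,(u^*\tilde F-F^*\tilde u)
\end{equation}
where both are regular. In particular $\big|\,|u|'\big|\leqslant|F|$ there. If one of the two waves is smooth, \eqref{eq:flux} holds everywhere in the sense of distributions.

\section{Waves near a point of the singular circle}\label{sec:local}

In this Section $U$ is a smooth field of unitary matrices of any size $d$, so that the results apply also to its blocks. Let $\Sigma$ be the set of points near which $\nu$ is not constant. If $\nu$ is constant on some interval $(p,p+\delta)$, we set $m_+(p):=\nu(p+0)-\nu(p)$. We define $m_-(p)$ in the same way from the left.

Let $\cW_p$ be the space of germs at $p$ of waves that are regular on a punctured neighbourhood of $p$. By \eqref{eq:flux} the one-sided limits of $|u|^2$ exist, and
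\[
 J_p(u):=|u|^2(p+0)-|u|^2(p-0)
\]
is a Hermitian form on $\cW_p$. Again by \eqref{eq:flux}, adding a smooth wave does not change $J_p$. The Section is devoted to the following count.

\begin{theorem}\label{thm:local}
If $m_+(p)$ is defined, it is the positive index of $J_p$. If $m_-(p)$ is defined, it is the negative index of $J_p$.
\end{theorem}

Nothing is assumed on the opposite side of $p$. We take $p=0$ throughout.

\subsection{Normal form}~

\begin{lemma}\label{lem:normal}
Near $0$ there are smooth matrices $W$, unitary, and $E$, Hermitian, with the following property. In the variables $(\mathsf u,\mathsf v)=(W^*u,W^*(v-Eu))$, admissibility splits into blocks of the types
\begin{itemize}
\item[(B0)] $\mathsf v=0$;
\item[(B1)] $\mathsf u=A\mathsf v$, with $A(y)=by$ scalar and $b\in\mathbb{R}\setminus\{0\}$;
\item[(B2)] $\mathsf u=A\mathsf v$, with $A$ smooth and Hermitian, and $A(0)=A'(0)=0$.
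\end{itemize}
For small $y$, $\nu(y)-\nu(0)$ is the total number of negative eigenvalues of the matrices $A(y)$. Finally, for a smooth matrix $K$,
\begin{equation}\label{eq:gauge}
 W^*(Du+v)=D\mathsf u+\mathsf v+K\mathsf u\,.
\end{equation}
\end{lemma}

\begin{proof}
Riesz projections and smooth orthonormal frames split $U=U_1\oplus U_2$ near $0$, with $U_1(0)=-1$ and with $-1$ not an eigenvalue of $U_2(0)$. For $U_2$ the condition is $v=C^{-1}Su$ with $C^{-1}S$ Hermitian, which gives (B0).

For $U_1$ it is $u=Av$ with $A=S^{-1}C$ Hermitian. An eigenvalue $e^{\ii\theta}$ of $U_1$, with $\theta$ near $\pi$, corresponds to the eigenvalue $\cot(\theta/2)$ of $A$. By \eqref{eq:N}, $\nu(y)-\nu(0)$ counts the $\theta>\pi$, that is, the negative eigenvalues of $A(y)$.

Write $A=yB$ and split $B$ smoothly according to the distinct eigenvalues $b$ of $B(0)$. The block with $b=0$ is of type (B2). On a block with $b\neq0$ we have $B^{-1}=b^{-1}+yE$ with $E$ smooth and Hermitian. The condition becomes $u=by(v-Eu)$, a sum of blocks (B1) with the same number of negative eigenvalues. Formula \eqref{eq:gauge} is the Leibniz rule.
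\end{proof}

In particular $\nu$ is lower semi-continuous. Each block is itself a condition of the form \eqref{eq:bc}. For $\mathsf u=A\mathsf v$ the unitary is $(A+\ii)(A-\ii)^{-1}$, and its function $\nu$ is, up to a constant, the number of negative eigenvalues of $A$.

\subsection{Regularity and boundedness}~

The first lemma rests on an estimate of sharp G\aa rding type; compare \cite{K} for scalar conditions.

\begin{lemma}\label{lem:reg}
Let $0\notin\Sigma$ and $\sigma\geqslant0$. If a wave has $F\in H^\sigma$ near $0$, then $v\in H^\sigma$ and $u\in H^{\sigma+1}$ near $0$.
\end{lemma}

\begin{proof}
By iteration it suffices to show, for real $\tau\leqslant\sigma$, that $v\in H^{\tau-1}$ near $0$ implies $v\in H^\tau$ near $0$. The assumption gives $u\in H^\tau$, hence $D\mathsf u+\mathsf v\in H^\tau$ by \eqref{eq:gauge}. We must prove $\mathsf v\in H^\tau$ in each block. This is trivial for (B0). Since $0\notin\Sigma$, there is no block (B1), and $A\geqslant0$ near $0$ in a block (B2).

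For such a block let $A_r=\eta(y/r)A=\sum_ja_je^{\ii jy}$. Then $A_r\geqslant0$, and $A(0)=A'(0)=0$ gives
\[
 \sum_j|j|\,|a_j|\lesssim\|A_r''\|_{L^2}=O(r^{1/2})\,.
\]
Let $\chi$ be a cut-off equal to $1$ near $0$, with small support on which $A_r=A$. Put $z=P_+(\chi\mathsf v)$. As $z-\chi\mathsf v$ is smooth, $G:=z+D(A_rz)$ differs from $\chi(D\mathsf u+\mathsf v)+(D\chi)\mathsf u$ by a smooth function. Thus $G\in H^\tau$.

For $k\geqslant1$ and $0<\varepsilon<1$ set $\omega_k=k^\tau(1+\varepsilon k)^{-2}$ and $\widehat w_k=\omega_k\widehat z_k$. This defines $w\in P_+H^1$, and
\[
 \sum_{k\geqslant1}\omega_k\,\widehat w_k^*\,\widehat G_k=\|w\|^2+\sum_{k,l\geqslant1}k\,\frac{\omega_k}{\omega_l}\,\widehat w_k^*\,a_{k-l}\,\widehat w_l\,.
\]
If $k\omega_k/\omega_l$ is replaced by $\sqrt{kl}$, the double sum becomes $\langle|D|^{1/2}w,A_r|D|^{1/2}w\rangle\geqslant0$. We estimate the error of this replacement uniformly in $\varepsilon$.

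For $\frac12\leqslant k/l\leqslant2$ we have $|k\omega_k/\omega_l-\sqrt{kl}|\leqslant c_\tau|k-l|$. By Young's inequality these terms contribute $O(r^{1/2})\|w\|^2$. In the remaining terms $|k-l|\geqslant(k+l)/3$, so $a_{k-l}$ decays rapidly in $k+l$, while all other factors are polynomially bounded. They contribute at most a constant $c_r$. For $r$ small we obtain
\[
 \tfrac12\|w\|^2\leqslant\|G\|_{H^\tau}\|w\|+c_r\,.
\]
Letting $\varepsilon\downarrow0$ gives $z\in H^\tau$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For every wave in $\cW_0$, the distribution $u$ is a bounded function near $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:flux}, $u$ is bounded on a punctured neighbourhood. So $\mathsf u=\mathsf u^\flat+\sum_{j=0}^nc_j\delta^{(j)}$ with $\mathsf u^\flat$ bounded, and it suffices to show $c_n=0$. We compute modulo $H^{-n}_{\mathrm{loc}}$, which contains $L^2$ and the $\delta^{(j)}$ with $j<n$, but not $\delta^{(n)}$. By \eqref{eq:gauge}, $D\mathsf u+\mathsf v=R$ with $R:=W^*F-K\mathsf u$.

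In a block (B0), $D\mathsf u=R\in H^{-n-1}$. Hence $\mathsf u\in H^{-n}$ and that component of $c_n$ vanishes.

In the other blocks $\mathsf u+AD\mathsf u=AR$ and $A=by+O(y^2)$, with $b$ real and possibly zero. Here $AR\in H^{-n}$, because $A(0)=0$. By the equation, $A\mathsf u^\flat$ is in $H^1$ on each side of $0$. It tends to zero at $0$, so $AD\mathsf u^\flat\in L^2$. Using $y\delta^{(n+1)}=-(n+1)\delta^{(n)}$ we find $(1+\ii(n+1)b)\,c_n=0$ in this block.
\end{proof}

Consequently the term $K\mathsf u$ in \eqref{eq:gauge} is square-integrable, and \emph{$(\cW_0,J_0)$ is the direct sum of the spaces and forms of the blocks}. In a block (B0) we have $\mathsf u\in H^1$, so $J_0=0$. We now treat the other two types, writing again $u,v$ for the unknowns.

Both cases use the following observation, in which functions on $\T$ are regarded as periodic functions on $\mathbb{R}$.

\begin{lemma}\label{lem:rescale}
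Let $u_n$ be bounded in $L^\infty(\T)$ and let $\lambda_n\to0$. Assume that either
\begin{itemize}
\item[$(+)$] all $\lambda_n>0$ and $P_-u_n$ is bounded in $C^1$, or
\item[$(-)$] all $\lambda_n<0$ and $P_+u_n$ is bounded in $C^1$.
\end{itemize}
Then, for any points $y_n$, every weak-$*$ limit in $L^\infty(\mathbb{R})$ of $z\mapsto u_n(y_n+\lambda_nz)$ has Fourier transform supported in $[0,\infty)$.
\end{lemma}

\begin{proof}
After rescaling, the part that is bounded in $C^1$ tends to a constant along a subsequence. The other part has only non-negative frequencies.
\end{proof}

\subsection{Simple zeros}~

This is the singularity of \cite{BD,MR,NP}, seen on one half of the frequencies.

\begin{lemma}\label{lem:B1}
For a block \textup{(B1)}, the form $J_0$ has rank one and the sign of $-b$.
\end{lemma}

\begin{proof}
Let $\kappa=1/b$. For $y\neq0$ a wave satisfies $(|y|^{\ii\kappa}u)'=\ii|y|^{\ii\kappa}F$. Hence $u=(c_\pm+o(1))|y|^{-\ii\kappa}$ as $y\to0^\pm$. Cut $u$ off and apply Lemma \ref{lem:rescale} with $y_n=0$ and $\lambda_n=e^{-2\pi n/|\kappa|}$. It follows that the function equal to $c_\pm|z|^{-\ii\kappa}$ on $\mathbb{R}^\pm$ has spectrum in $[0,\infty)$.

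This function is a linear combination of $(z+\ii0)^{-\ii\kappa}$ and $(z-\ii0)^{-\ii\kappa}$. These have spectrum in $[0,\infty)$ and $(-\infty,0]$ respectively, and the second is not a polynomial. So only the first occurs, which means $c_-=e^{\pi\kappa}c_+$. Thus $J_0(u)=(1-e^{2\pi\kappa})|c_+|^2$. The wave $u=(y+\ii0)^{-\ii\kappa}$, $v=-Du$, has $c_+=1$.
\end{proof}

\subsection{Zeros of higher order}~

Consider a block (B2), with $A$ extended to $\T$ by a cut-off. The next lemma shows that, near $0$, the sign of the frequency determines the sign of the eigenvalues on which a solution can live.

\begin{lemma}\label{lem:polar}
Let $y_n\to0$, and let $A(y_n)e_n=\lambda_ne_n$ with $|e_n|=1$. Let $u_n$ be bounded in $L^\infty(\T)$ and $F_n$ bounded in $L^2(\T)$, with $u_n+ADu_n=AF_n$. Assume $(+)$ or $(-)$. Then $Au_n$ is continuous, and
\[
 \lambda_n^{-1}e_n^*\,(Au_n)(y_n)\to0\,.
\]
\end{lemma}

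\begin{proof}
Continuity follows from $D(Au_n)=AF_n-u_n-\ii A'u_n\in L^2$. With $y=y_n+\lambda_nz$ put
\[
 \phi_n(z)=e_n^*u_n(y)\,,\qquad\psi_n(z)=\lambda_n^{-1}e_n^*(Au_n)(y)\,.
\]
Since $\lambda_n\to0$ and $A'(0)=0$, we have $\lambda_n^{-1}e_n^*A(y)=e_n^*+o(1)$ locally uniformly in $z$. Hence $\psi_n-\phi_n\to0$ in $L^\infty_{\mathrm{loc}}$. Moreover,
\[
 D_z\psi_n+\phi_n=e_n^*AF_n-\ii e_n^*A'u_n\to0\quad\textrm{in }L^2_{\mathrm{loc}}(\ud z)\,,
\]
the first term having norm $O(|\lambda_n|^{1/2})$. The numbers $\psi_n(0)$ are bounded. Along any subsequence on which they converge, say to $c$, we get $\psi_n\to ce^{-\ii z}$ locally uniformly. Then $\phi_n\to ce^{-\ii z}$ weak-$*$, and Lemma \ref{lem:rescale} forces $c=0$.
\end{proof}

\begin{proposition}\label{prop:B2}
If $A(y)$ has exactly $m$ negative eigenvalues for all $y\in(0,\delta)$, then $J_0$ has positive index $m$.
\end{proposition}

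\begin{proof}
\emph{Upper bound.} Suppose that $J_0$ is positive definite on a space $V$ of dimension $m+1$. Then so is $u\mapsto|u|^2(0+)$. Represent $V$ by waves on $\T$ with small support, regular off $0$. Choose $y_n\downarrow0$ such that $u(y_n)\in\operatorname{ran}A(y_n)$ for all $u\in V$; almost every point qualifies.

By dimension there is $u_n$ in the unit sphere of $V$ with $u_n(y_n)$ orthogonal to the negative spectral subspace of $A(y_n)$. Its components in the positive spectral subspace tend to zero by Lemma \ref{lem:polar}, case $(+)$. So $u_n(y_n)\to0$. This is impossible, since the forms $|u(y_n)|^2$ converge on $V$ to a positive definite form.

\emph{Construction of solutions.} Let $m\geqslant1$ and take $\delta$ small. Fix $y_n\downarrow0$, and let $X_n$ be the negative spectral subspace of $A(y_n)$. For $\xi\in X_n$ and $\varepsilon>0$ solve on $(-\delta,\delta)$ the non-singular problem
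\[
 w+A_\varepsilon Dw=0\,,\qquad w(y_n)=\xi\,,\qquad A_\varepsilon:=A+\ii\varepsilon\operatorname{sgn}(y-y_n)\,.
\]
The derivative $(|w|^2)'=2\im w^*A_\varepsilon^{-1}w$ has the sign of $y_n-y$, so $|w|\leqslant|\xi|$. On each side of $y_n$ we have $(A_\varepsilon w)'=(A'-\ii)w$. A weak-$*$ limit of the fundamental matrices as $\varepsilon\downarrow0$ therefore yields a function $w$, linear in $\xi$, with
\[
 |w|\leqslant|\xi|\,,\qquad(Aw)(y)=A(y_n)\xi+\int_{y_n}^y(A'-\ii)w\,.
\]
Thus $w+ADw=0$. The continuous function $Aw$ vanishes at $0$, so $\mathbf 1_{y>0}\,w$ solves the same equation.

Fix $\chi\in C^\infty_c((-\delta,\delta))$ equal to $1$ near $0$, and set
\[
 u=\chi\mathbf 1_{y>0}\,w\,,\qquad F=(D\chi)\mathbf 1_{y>0}\,w\,,\qquad v=F-Du\,.
\]
Then $u=Av$. Split $u=u_>+u_<$, with $u_>=AP_+v$ and $u_<=AP_-v$. All bounds below are $O(|\xi|)$ uniformly in $n$.

Since $v$ is bounded in $H^{-1}$, the functions $u_>-P_+u$ and $u_<-P_-u$ are bounded in every $C^k$. Hence $F_>:=Du_>+P_+v$ and $F_<:=Du_<+P_-v$ are bounded in $L^2$, and $P_-u_>$, $P_+u_<$ are bounded in $C^1$. The wave $(u_>,P_+v)$ is smooth off the support of $v$, and it is regular on $(0,\delta)$ by Lemma \ref{lem:reg}. So it is regular on $\T\setminus\{0\}$, and \eqref{eq:flux} bounds $u_>$ in $L^\infty$. By difference $u_<$ is bounded too. Lemma \ref{lem:polar} is therefore applicable, in case $(+)$ to $u_>$ and in case $(-)$ to $u_<$.

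\emph{The limit from the right.} Let $|\xi|=1$, and let $e_n$ be a unit eigenvector of $A(y_n)$ with eigenvalue $\lambda_n<0$. For large $n$,
\[
 e_n^*\xi=\lambda_n^{-1}e_n^*(Au)(y_n)=e_n^*u_>(y_n)+\lambda_n^{-1}e_n^*(Au_<)(y_n)\,.
\]
The last term tends to zero for every choice of the sequences $e_n$ and $\xi=\xi_n$. Hence $|u_>(y_n)|\geqslant1-o(1)$ uniformly in $\xi$. By \eqref{eq:flux}, $|u_>|$ varies by $O(\sqrt{y_n})$ on $(0,y_n]$. So we can fix $n$ such that
\[
 |u_>|^2(0+)\geqslant\tfrac12|\xi|^2\qquad\textrm{for all }\xi\in X_n\,.
\]

\emph{The limit from the left.} For small $y<0$ the function $u_>=-u_<$ is smooth and takes values in $\operatorname{ran}A(y)$. Apply Lemma \ref{lem:polar} to the fixed functions $u_>$ and $u_<$, along arbitrary sequences of points increasing to $0$. Both the positive and the negative spectral components of $u_>(y)$ tend to zero. So $|u_>|^2(0-)=0$.

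Thus $J_0(u_>)\geqslant\frac12|\xi|^2$ on the $m$-dimensional space $X_n$.
\end{proof}

\subsection{Proof of the local theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\nu$ be constant on $(0,\delta)$, with $\delta$ small. The numbers of negative eigenvalues of the blocks are lower semi-continuous and have constant sum $m_+(0)$ there, so each is constant. By Lemma \ref{lem:B1} and Proposition \ref{prop:B2}, each equals the positive index of its block. Adding up gives the first claim.

The map $(u,v)(y)\mapsto(\overline{u(-y)},\overline{v(-y)})$ commutes with $D$ and $P_+$, and sends waves for $U$ to waves for $U(-y)^{\mathsf T}$. It exchanges the two sides of $0$, and so gives the second claim.
\end{proof}

\section{Deficiency indices}\label{sec:global}

\begin{theorem}\label{thm:index}
One has $n_\pm(H_{\alpha,U})=N(U)$.
\end{theorem}

We need three lemmas. Call $(p,\pm)$ an \emph{end} if $m_\pm(p)$ is defined and positive, and call that number its multiplicity.

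\begin{lemma}\label{lem:ends}
$N(U)$ is the sum of the multiplicities of all ends in $\T$. If it is finite, so is $\Sigma$.
\end{lemma}

\begin{proof}
Each end contributes its multiplicity to the variation of $\nu$. It remains to show that $\nu$ is constant on any bounded open interval $I$ without ends. The set where $\nu$ attains its maximum over $I$ is non-empty, and open by lower semi-continuity. If it were not all of $I$, one of its components would have an endpoint in $I$, and this would give an end.
\end{proof}

\begin{lemma}\label{lem:jumps}
Let $(u,v)\in\cM$, and suppose that $v_\pm\in L^2_{\mathrm{loc}}$ outside a finite set $Y$. Then
\begin{equation}\label{eq:jumps}
 2\im\langle u,h\rangle=\sum_{p\in Y}\big(J_p(u_+)-J_p(u_-)\big)\,,
\end{equation}
where $J_p(u_-)$ is again the jump of $|u_-|^2$ at $p$.
\end{lemma}

\begin{proof}
By \eqref{eq:smoothing}, the quantity
\[
 \langle u,h\rangle-\sum_\pm\langle u_\pm,F_\pm\rangle=\sum_\pm\big(\langle P_\pm u,P_\pm h\rangle-\langle u_\pm,F_\pm\rangle\big)
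\]
is a sum of pairings in each of which one factor is a smoothing operator applied to $g$. It thus extends to a continuous quadratic form of $g\in H^{-1}$. It is real for smooth $g$, hence for all $g$. Finally, off $Y$ we have $2\im u_\pm^*F_\pm=\mp(|u_\pm|^2)'$ by \eqref{eq:flux}, and we integrate.
\end{proof}

Traces of elements of $\cD(H_\alpha^*)$ must have $h\in H^s$, whereas $\cM$ only requires $h\in L^2$. The next lemma closes this gap, and explains why the indices do not depend on $\alpha$.

\begin{lemma}\label{lem:dense}
The pairs with $h\in C^\infty(\T)$ are dense in $\cM$.
\end{lemma}

\begin{proof}
Let $\cM_0$ be the closure in $\cM$ of the smooth admissible pairs. We first show that $(u,v)\mapsto u$ is compact from $\cM_0$ to $L^2$.

Take a sequence of smooth pairs bounded in $\cM$. The corresponding $g$ are bounded in $H^{-1}$. By \eqref{eq:smoothing} and \eqref{eq:flux}, the $u_\pm$, and hence the $u$, are bounded in $L^\infty$. Next, $C|D|u=Ch-Su$, and $[|D|,C]$ is bounded on $L^2$ because $\big||k|-|l|\big|\leqslant|k-l|$. So the $Cu$ are bounded in $H^1$, and converge uniformly along a subsequence. Now $u(y)\in\operatorname{ran}C(y)$, and the normal matrix $C(y)$ is injective on its range. Along this subsequence the $u$ therefore converge pointwise, and in $L^2$ by dominated convergence.

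It follows that the map $(u,v)\mapsto h$ on $\cM_0$ has closed range and finite-dimensional kernel. Let $Z$ be the space of first components of that kernel, and let $\tilde h\in Z^\perp$. The functional $h\mapsto\langle\tilde h,u\rangle$ is well defined and bounded on the range, so it equals $\langle\tilde u,h\rangle$ for some $\tilde u\in L^2$. By \eqref{eq:test}, $(\tilde u,\tilde h-|D|\tilde u)\in\cM$.

Thus the range of $(u,v)\mapsto h$ on $\cM$ contains $Z^\perp$. It is then closed and of finite codimension, so its smooth elements are dense in it. The open mapping theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
By von Neumann's decomposition, $n_\pm$ are the positive and negative indices of $\im\langle f,H_{\alpha,U}^*f\rangle$ on $\cD(H_{\alpha,U}^*)$. By \eqref{eq:green} this form equals $\im\langle u,h\rangle$.

Theorem \ref{thm:local} says that $J_p$ has positive and negative indices $m_+(p)$ and $m_-(p)$ on waves. Applied to $U(-y)$, it says that $-J_p$ has positive and negative indices $m_-(p)$ and $m_+(p)$ on reflected waves. Each statement holds whenever the number in question is defined. So every end contributes its multiplicity once to each index.

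\emph{Upper bound.} Assume $N(U)<\infty$, so that $\Sigma$ is finite. Let $f\in\cD(H_{\alpha,U}^*)$. Its traces form an admissible pair with $h\in H^s\subset L^2$. By Lemma \ref{lem:reg} both parts \eqref{eq:split} are regular off $\Sigma$, and by Lemma \ref{lem:bounded} the $u_\pm$ are bounded. So $(u,v)\in\cM$, and \eqref{eq:jumps} holds with $Y=\Sigma$. Hence
\[
 n_\pm\leqslant\sum_{p\in\Sigma}\big(m_+(p)+m_-(p)\big)=N(U)\,.
\]

\emph{Lower bound.} Take finitely many ends, of total multiplicity $n$. At their base points choose spaces of germs of waves and of reflected waves, of total dimension $n$, on which $J_p$ and $-J_p$ respectively are positive definite. Cut these germs off in disjoint neighbourhoods of the base points, and add them.

The sums belong to $\cM$, by Lemma \ref{lem:bounded} and because $|D|u\mp Du=2|D|P_\mp u$. Their parts \eqref{eq:split} agree with the chosen germs up to smooth admissible pairs. By \eqref{eq:jumps}, $\im\langle u,h\rangle$ is positive definite on an $n$-dimensional subspace of $\cM$.

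This form is continuous on $\cM$. By Lemma \ref{lem:dense} we may thus assume that $h$ is smooth on the subspace. Proposition \ref{prop:trace} and Lemma \ref{lem:adjoint} lift it to $\cD(H_{\alpha,U}^*)$, whence $n_+\geqslant n$. In the same way $n_-\geqslant n$. Lemma \ref{lem:ends} gives $n_\pm\geqslant N(U)$, also when $N(U)=\infty$.
\end{proof}

\section{Lower semi-boundedness}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Conditions \textup{(c)}, \textup{(d)}, and \textup{(e)} of Theorem \ref{thm:main} are equivalent.
\end{proposition}

\begin{proof}
(d)$\Rightarrow$(e). If $\nu$ is constant, the proof of Lemma \ref{lem:normal} shows that near each point no eigenvalue has argument in some interval $(-\pi,-\pi+\varepsilon)$. Compactness of $\T$ gives (e).

(e)$\Rightarrow$(c). Diagonalising $U(y)$ gives $f_0^*f_1\geqslant-c|f_0|^2$ pointwise. Average the inequality $|f(0,y)|^2\leqslant2|f(t,y)|^2+2t\int_0^\infty|\partial_tf|^2$ over $t\in(0,\varepsilon)$ with weight $\varrho$. This yields
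\[
 \|f_0\|^2\leqslant2\varepsilon\iint|\partial_tf|^2\,\ud t\,\ud y+c_\varepsilon\|f\|^2\,,
\]
and (c) follows from \eqref{eq:energy}.

(c)$\Rightarrow$(d). Let $(u,v)$ be smooth and admissible. Lift it as in \eqref{eq:lift}, with $\Psi_k$ multiplied by $\eta(n\langle k\rangle t)$. The lift belongs to $\cD(H_{\alpha,U})$. As $n\to\infty$, its part containing the $\Psi_k$ tends to zero in norm and in Dirichlet energy. The other part has norm $O(\|u\|)$ and energy $\langle u,|D|u\rangle+O(\|u\|^2)$. So (c) and \eqref{eq:energy} imply
\begin{equation}\label{eq:Q}
 Q:=\langle u,|D|u\rangle+\langle u,v\rangle\geqslant-c\|u\|^2
\end{equation}
for all smooth admissible pairs.

Suppose that $0\in\Sigma$. For pairs supported near $0$, the substitution of Lemma \ref{lem:normal} changes $Q$ by $O(\|u\|^2)$, because commutators of $|D|$ with smooth matrices are bounded. Hence \eqref{eq:Q} holds near $0$ in every block. There is either a block (B1), or a block (B2) with $A(y_n)e_n=\lambda_ne_n$, $|e_n|=1$, $\lambda_n<0$, and $y_n\to0$. Fix a real $\zeta\in C_c^\infty((-2,-1))$ with $\|\zeta\|=1$, and let $R$ be large.

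In the first case we use the angular profile of \cite{MR,NP}. Write $y+\ii t=re^{\ii\varphi}$ and $\kappa=1/b$. Let $u$ be the trace at $t=0$ of $\zeta(R^{-1}\log r)e^{\kappa\varphi}$, and let $v=\kappa u/y$. The Dirichlet energy of this extension bounds $\langle u,|D|u\rangle$, and $\langle u,v\rangle=\kappa R(1-e^{2\pi\kappa})$. Therefore
\[
 Q\leqslant\big(R^{-1}\|\zeta'\|^2-\kappa^2R\big)\int_0^\pi e^{2\kappa\varphi}\,\ud\varphi\,.
\]
As $R\to\infty$ we have $Q\to-\infty$ and $\|u\|\to0$, against \eqref{eq:Q}.

In the second case put $z=(y-y_n)/(R|\lambda_n|)$, $v=\lambda_n^{-1}\zeta(z)e_n$, and $u=Av$. Since $A'(0)=0$, $u-\zeta e_n\to0$ in $C^1$ as a function of $z$. Using $\langle u,|D|u\rangle\leqslant\|u\|\,\|u'\|$ we get $\limsup_nQ\leqslant\|\zeta'\|-R<0$, while $\|u\|\to0$. This again contradicts \eqref{eq:Q}.

Hence $\Sigma$ is empty and $N(U)=0$.
\end{proof}

\section{Putting everything together}\label{sec:end}

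\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:trace}, Lemma \ref{lem:adjoint}, and Theorem \ref{thm:index}. It gives (a)$\Rightarrow$(b)$\Rightarrow$(d), and Proposition \ref{prop:lower} gives (c)$\Leftrightarrow$(d)$\Leftrightarrow$(e).

Assume (d) and let $f\in\cD(H_{\alpha,U}^*)$. Its traces are admissible and $h\in H^s$. As $\Sigma$ is empty, Lemma \ref{lem:reg} with $\sigma=s$ applies at every point to both parts \eqref{eq:split}. Thus $f_0\in H^{s+1}$ and $f_1\in H^s$. In particular $f\in\cD(H_{\alpha,U})$, which proves (a).

Conversely, an admissible pair in $H^{s+1}\times H^s$ has $h\in H^s$. By Proposition \ref{prop:trace} it is the trace of an element of $\cD(H_{\alpha,U})$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) Within each family the multiplicity of the eigenvalue $-1$ is constant. So $A\equiv0$ in the proof of Lemma \ref{lem:normal}, and $\nu$ is constant.

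(ii) One has $\nu(2\pi)-\nu(0)=m$, hence $N(U)\geqslant|m|$. Then $H_{\alpha,U}$ is unbounded below, and so are its extensions.

(iii) Here $U=-1$ on the vector $(1,-1)$ and $U=(2a+\ii)/(2a-\ii)$ on $(1,1)$. Up to a constant, $\nu$ is the indicator function of $\{a<0\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIM} M.~Asorey, A.~Ibort, G.~Marmo, \emph{Global theory of quantum boundary conditions and topology change}, Internat. J. Modern Phys. A 20 (2005), 1001--1025.
\bibitem{BD} M.~V.~Berry, M.~R.~Dennis, \emph{Boundary-condition-varying circle billiards and gratings: the Dirichlet singularity}, J. Phys. A 41 (2008), 135203.
\bibitem{BQ} I.~Beschastnyi, H.~Quan, \emph{Self-adjointness criteria and self-adjoint extensions of the Laplace-Beltrami operator on $\alpha$-Grushin manifolds}, arXiv:2305.08280.
\bibitem{BL} U.~Boscain, C.~Laurent, \emph{The Laplace-Beltrami operator in almost-Riemannian geometry}, Ann. Inst. Fourier 63 (2013), 1739--1770.
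\bibitem{BP} U.~Boscain, D.~Prandi, \emph{Self-adjoint extensions and stochastic completeness of the Laplace-Beltrami operator on conic and anticonic surfaces}, J. Differential Equations 260 (2016), 3234--3269.
\bibitem{F} K.~O.~Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. 55 (1944), 132--151.
\bibitem{GM} M.~Gallone, A.~Michelangeli, \emph{Quantum particle across Grushin singularity}, arXiv:2011.13712.
\bibitem{GMP0} M.~Gallone, A.~Michelangeli, E.~Pozzoli, \emph{On geometric quantum confinement in Grushin-type manifolds}, Z. Angew. Math. Phys. 70 (2019), 158.
\bibitem{GMP} M.~Gallone, A.~Michelangeli, E.~Pozzoli, \emph{Quantum geometric confinement and dynamical transmission in Grushin cylinder}, Rev. Math. Phys. 34 (2022), 2250018.
\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
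\bibitem{ILP} A.~Ibort, F.~Lled\'o, J.~M.~P\'erez-Pardo, \emph{Self-adjoint extensions of the Laplace-Beltrami operator and unitaries at the boundary}, arXiv:1308.0527.
\bibitem{K} Y.~Kannai, \emph{Hypoellipticity of certain degenerate elliptic boundary value problems}, Trans. Amer. Math. Soc. 217 (1976), 311--328.
\bibitem{MR} M.~Marletta, G.~Rozenblum, \emph{A Laplace operator with boundary conditions singular at one point}, J. Phys. A 42 (2009), 125204.
\bibitem{NP} S.~A.~Nazarov, N.~Popoff, \emph{Self-adjoint and skew-symmetric extensions of the Laplacian with singular Robin boundary condition}, arXiv:1711.09654.
\bibitem{P} A.~Posilicano, \emph{Direct sums of trace maps and self-adjoint extensions}, Arab. J. Math. 3 (2014), 437--447.
\end{thebibliography}

\end{document}
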